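\documentclass[reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\NN}{\mathfrak N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\boldsymbol p}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\vrho}{\boldsymbol\rho}
\newcommand{\conv}{\operatorname{conv}}

\title[Empirical measures for maps with arbitrary excursions]
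{Almost sure limit points of empirical measures for infinite measure
preserving maps with an arbitrary excursion law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the almost sure set $\cL$ of limit points of the empirical measures
of an infinite measure preserving map whose excursions from a set of finite measure
are continued fraction mixing. The law of an excursion is arbitrary, and we assume
no rate of mixing, no dynamical separation, and nothing about where the infinite
mass is located. A measure lies in $\cL$ if and only if an explicit series, built
from the law of one excursion, diverges. The series combines a bounded number of long
excursions with a large deviation cost for the short ones. This extends a theorem of
Coates and Schindler on finitely many separated fixed points with $1$-regularly
varying tails. We also show that the boundary of $\cL$ can contain a surface defined
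by an entropy, and that in the critical case being compact and star-shaped is the
only restriction on a limit set in the simplex.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the time averages along typical orbits of a map whose natural
invariant measure is infinite. Let $f\colon X\to X$ be a measurable map of a compact
metric space, conservative and ergodic for an infinite $\sigma$-finite invariant
measure $\mu$. Put
\[
 e_n(x)=\frac1n\sum_{k=0}^{n-1}\delta_{f^kx},\qquad
 \cL(x)=\{\text{weak-$*$ limit points of }e_n(x)\}.
\]
Since $\cL(fx)=\cL(x)$, ergodicity makes $\cL(x)$ equal to a fixed compact set $\cL$
for almost every $x$. The problem is to find this set.

The standard examples are intermittent maps with neutral fixed points
$\xi_1,\dots,\xi_d$. For these $\cL\subset\pi\cS$, where $\cS\subset\R^d$ is the
simplex with vertices $\vv_1,\dots,\vv_d$ and $\pi\vp=\sum_ip_i\delta_{\xi_i}$.
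The case $d=2$ was studied in \cite{ATZ,CL}. For general $d$, Coates, Melbourne and
Talebi \cite{CMT} proved that $\cL=\pi\cS$ when the time spent near $\xi_i$ in one
excursion has tail asymptotic to $c_in^{-\alpha}$ with $\alpha<1$. Coates and Schindler
\cite{CS} treated tails $\ell_i(n)/n$ with $\ell_i$ slowly varying. Their main theorem
\cite[Theorem A]{CS} identifies $\cL$ with the union of the simplices spanned by an
interior point $\vrho$ and at most $\NN$ vertices, where $\NN$ is the number of terms
removed in the trimmed strong law of Aaronson and Nakada \cite{AN}. It requires
finitely many fixed points, dynamical separation, regular variation, a common finite
value of $\NN$, and the mixing rate $\sum\psi(n)/n<\infty$.

Our main result, Theorem~\ref{thm:A}, requires none of these. Assuming only that the
successive excursions are continued fraction mixing, it attaches to each probability
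measure $p$ on $X$ explicit series $\Sigma_\eps(p)$, depending only on the law of one
excursion, such that
\[
 p\in\cL\quad\Longleftrightarrow\quad\Sigma_\eps(p)=\infty\ \text{ for all }\eps\in(0,1).
\]
The infinite mass may sit on any subset of $X$, and an excursion may move around this
set in any way. At this level of generality long excursions do not account for all of
$\cL$. Atypical behaviour of many short ones also contributes, and $\Sigma_\eps$
contains a rate function which measures it. We postpone the definition of the series to
Section~\ref{sec:results}, and first describe three more concrete results.

\subsection{Regularly varying tails}
Apart from tails and mixing rates, the framework of \cite{CS} is as follows.
\begin{description}
\item[S1] There are fixed points $\xi_1,\dots,\xi_d$ such that every neighbourhood of
$\{\xi_1,\dots,\xi_d\}$ has a complement of finite measure.
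\item[S2] There is a set $Y$ with $\mu(Y)=1$ whose complement splits, modulo null sets,
into open sets $X_i\ni\xi_i$, and each excursion from $Y$ meets at most one $X_i$.
\item[S3] Let $F=f^\tau$ be the first return map to $Y$, and $\tau^{(i)}$ the time spent
in $X_i$ before returning. The sequence $(\tau^{(1)},\dots,\tau^{(d)})\circ F^n$ is
continued fraction mixing, as defined in \eqref{eq:psi}.
\end{description}
Thaler's interval maps, and suitable iterates of parabolic rational maps, are shown to
be of this kind in \cite[Section 5]{CS}. Let $L(t)=\int_Y\min\{\tau,t\}\,d\mu$.

\begin{theorem}\label{thm:rv}
Assume S1--S3. Suppose that $\mu(\tau^{(i)}>n)\sim\ell_i(n)/n$ with $\ell_i$ slowly
varying and $\sum_n\ell_i(n)/n=\infty$, and that
$\ell_i/(\ell_1+\dots+\ell_d)\to\rho_i$ for each $i$. Then
\[
 \cL=\pi\bigcup_{J\in\cJ}\conv\big(\{\vrho\}\cup\{\vv_j:j\in J\}\big),\qquad
 \cJ=\Big\{J\subset\{1,\dots,d\}:\sum_{n\ge1}\frac1n\prod_{j\in J}\frac{\ell_j(n)}{L(n)}=\infty\Big\}.
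\]
\end{theorem}

\begin{remark}
If $\vrho$ is interior, then $J\in\cJ$ exactly when $\#J\le\NN$, which recovers
\cite[Theorem A]{CS}. If each $\ell_i$ is a multiple of $\log$ or a constant, we recover
\cite[Theorem B]{CS}. Theorem~\ref{thm:rv} also covers every $\vrho\in\partial\cS$ and
unequal or infinite trimming numbers. In \cite{CS} mixing is stated for each $\tau^{(i)}$
separately. The joint form S3 is the one used in the proof there and satisfied by the
examples there, and Section~\ref{sec:mixing} shows that it is needed.
\end{remark}

\subsection{Irregular tails}
A convenient supply of examples is given by \emph{renewal shifts}. Let $f$ be the shift
on $X=\{0,1,\dots,d\}^{\mathbb N_0}$, let $Y=\{x_0=0\}$ and $\xi_i=iii\cdots$. Take a
probability distribution, with infinite mean length, on finite strings which begin with
$0$ and contain no other $0$. Let $\mu_Y$ be the law of a concatenation of independent
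such strings, and $\mu=\sum_{n\ge0}f^n_*(\mu_Y|_{\{\tau>n\}})$. Condition S1 holds if the
number of runs of equal symbols in a string has finite mean. Conditions S2 and S3 hold if
all strings have the form $0i\cdots i$.

\begin{theorem}\label{thm:entropy}
There is a renewal shift with $d=4$ satisfying S1--S3 such that, for every interior
point $\vp\in\cS$ with $p_3\ne p_4$,
\[
 \pi\vp\in\cL\quad\Longleftrightarrow\quad
 p_1\log\frac{2p_1}{p_1+p_2}+p_2\log\frac{2p_2}{p_1+p_2}\le\max\{p_3,p_4\}.
\]
\end{theorem}

So once regular variation is dropped, a Cram\'er rate function can be read off from the
shape of $\cL$.

\subsection{Star-shaped limit sets}
The limit sets in \cite{CS} are star-shaped. Theorem~\ref{thm:B} below proves this for
every \emph{critical} system, meaning one in which the truncated mean of an excursion,
divided by $L$, converges to a probability measure, its \emph{centre}. The converse
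holds too.

\begin{theorem}\label{thm:star}
Let $K\subset\cS$ be compact and star-shaped about $\vrho\in K$. There is a renewal shift
satisfying S1, critical with centre $\pi\vrho$ and with $\mu_Y(\tau>n)\sim c/n$, for which
$\cL=\pi K$.
\end{theorem}

These examples do not in general satisfy S2. We have no purely geometric description of
the sets that occur under S2 with irregular tails, although Theorem~\ref{thm:A} decides
membership for each such system.

\subsection{Related work and outline}
Series criteria for the limit points of normalised random walks go back to Kesten
\cite{Kes}, and the last-exit argument in Section~\ref{sec:green} adapts his idea; see
\cite{LW} for a survey. In one dimension, Erickson \cite{Eri73} obtained an explicit
integral test from the fact that the renewal function has order $t/L(t)$. A test of this
kind for continued fraction mixing sequences is \cite[Theorem 4]{ATZ}.
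Proposition~\ref{prop:renewal} is a vector-valued counterpart of Erickson's estimate for
arbitrary laws. Sharper multivariate estimates under regular variation are in \cite{Ber}.
Truncation and exponential change of measure are classical, and our rate function is of
the type used by Ney and Spitzer \cite{NS}. For random walks designed to have prescribed
limit sets, see \cite{Kes,Eri00}.

Section~\ref{sec:results} states the abstract results. Section~\ref{sec:renewal} proves
the renewal estimate, and Section~\ref{sec:proofs} deduces Theorems~\ref{thm:A}
and~\ref{thm:B}. The theorems of this introduction are proved in
Section~\ref{sec:examples}.

\section{Assumptions and statement of the abstract results}\label{sec:results}

Let $\cM$ be the cone of finite non-negative Borel measures on $X$. We write
$y(\lambda)=\int\lambda\,dy$, and $|y|=y(1)$ for $y\in\cM$. Fix a dense sequence
$\varphi_1=1,\varphi_2,\dots$ in the unit ball of $C(X)$, and give the signed measures the
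inner product norm
\[
 \|y\|^2=\sum_{k\ge1}2^{-k}y(\varphi_k)^2 .
\]
It induces the weak-$*$ topology on bounded subsets of $\cM$. We have $\|y\|\le|y|$ on
$\cM$ and $|y(1)|\le2\|y\|$ in general. By the Riesz theorem, every continuous linear
functional has the form $y\mapsto y(\lambda)$ with $\lambda\in C(X)$. Open balls $B(y,r)$
and open $r$-neighbourhoods $A^r$ are taken in the space of signed measures.

A \emph{word} is a finite sequence $w=(w_0,\dots,w_{l-1})$ of points of $X$. Its length is
$|w|=l$, and $w[j]=\sum_{k<j}\delta_{w_k}$ for $0\le j\le l$. Our assumptions are these.

\begin{description}
\item[H1] \textbf{Infinite measure.} The map $f$ is as in the introduction, $\mu(Y)=1$, and
$F=f^\tau$ is the first return map to $Y$. We write $\PP=\mu|_Y$ and $\E$ for its
expectation.

\item[H2] \textbf{Excursions.} There is a measurable function $W$ on $Y$, taking countably
many values, such that $W$ is a word of length $\tau$. With $W_n=W\circ F^{n-1}$, the
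empirical measures $\hat e_n$ of the concatenation $W_1W_2\cdots$ satisfy
$\|\hat e_n-e_n\|\to0$ almost surely.

\item[H3] \textbf{Continued fraction mixing.} We have $\psi(1)<\infty$ and $\psi(n)\to0$,
where
\begin{equation}\label{eq:psi}
 \psi(n)=\sup\Big|\frac{\PP(A\cap B)}{\PP(A)\PP(B)}-1\Big|,
\end{equation}
the supremum being over $k\ge1$ and non-null $A\in\sigma(W_1,\dots,W_k)$,
$B\in\sigma(W_{k+n},W_{k+n+1},\dots)$.
\end{description}

\begin{remark}\label{rem:models}
Almost every orbit visits a set of finite measure with frequency zero
\cite[Exercise 2.2.1]{Aar}. This gives H2 in each of the following cases.
\begin{enumerate}
\item Under S1--S3, say that an excursion has \emph{type} $i$ if it meets $X_i$ (type $1$
if $\tau=1$), and let $W=(\xi_i,\dots,\xi_i)$. Then H3 is S3.
\item For a renewal shift satisfying S1, form $W$ from the first string by replacing each
symbol $i\ge1$ by $\xi_i$, and $0$ by $\xi_1$. The $W_n$ are independent.
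\item Suppose that $F$ is a mixing Gibbs--Markov map, that $\tau$ is constant on each
partition element $Q$, and that $\sum_{k<\tau(Q)}\operatorname{diam}f^kQ$ is bounded. On
$Q$, let $W$ be the excursion of one chosen point of $Q$. Then H3 holds by \cite{AD}.
\end{enumerate}
\end{remark}

We now define the series. Let $Z=W[\tau]\in\cM$ be the occupation measure of an excursion,
and let
\[
 a(t)=\frac t{L(t)}=\frac1{\E\min\{1,\tau/t\}} .
\]
For a cutoff $u>0$, the excursions longer than $u$ are described by the measure
$\nu_u=\PP(Z\in\cdot\,,\ \tau>u)$. The others are described by a rate function. Call
$\lambda\in C(X)$ \emph{$u$-admissible} if $\E[e^{Z(\lambda)};\tau\le u]\le1$, and put
\[
 \Lambda_u(y)=\sup\{y(\lambda):\lambda\text{ is $u$-admissible}\},\qquad
 \Lambda_u(A)=\inf_{y\in A}\Lambda_u(y).
\]
The admissible functions form a convex set containing all $\lambda\le0$. Hence $\Lambda_u$ is
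non-negative, positively homogeneous and subadditive, and it is infinite outside $\cM$. For
a set $A$ of measures, let
\begin{equation}\label{eq:cG}
 \cG_{\eps,t}(A)=\sum_{N\ge0}a(t)^{N+1}\int e^{-\Lambda_{\eps t}(A-z)}\,\nu_{\eps t}^{*N}(dz),
\end{equation}
where $\nu^{*0}_{\eps t}$ is the unit mass at $0$. This depends only on $A\cap\cM$. If $A$
lies in $\cM(t)=\{x\in\cM:|x|\le3t\}$, only the terms $N\le3/\eps$ can be non-zero.

Finally, for a probability measure $p$ and a word $w$, consider the pasts from which the
excursion $w$ brings the empirical measure close to $p$:
\begin{gather*}
 T_\eps(p,w)=\Big\{x\in\cM\setminus\{0\}:\Big\|\frac{x+w[j]}{|x|+j}-p\Big\|<\eps
 \text{ for some }0\le j\le|w|\Big\},\\
 T_{\eps,t}(p,w)=\{x\in T_\eps(p,w):t/2\le|x|\le3t\}.
\end{gather*}
The series is
\begin{equation}\label{eq:Sigma}
 \Sigma_\eps(p)=\sum_{t\in\{1,2,4,\dots\}}
 \E\Big[\min\{1,\tau/t\}\;\cG_{\eps,t}\big(T_{\eps,t}(p,W)\big)\Big].
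\end{equation}

\begin{maintheorem}\label{thm:A}
Assume H1--H3, and let $p$ be a probability measure on $X$. If $p\in\cL$, then
$\Sigma_\eps(p)=\infty$ for every $\eps\in(0,1)$. If $p\notin\cL$, then
$\Sigma_\eps(p)<\infty$ for all sufficiently small $\eps$.
\end{maintheorem}

\begin{corollary}\label{cor:univ}
Under H1--H3, the set $\cL$ depends only on the law of $W$. In particular, it is unchanged
if the excursions are replaced by independent copies.
\end{corollary}

We call the system \emph{critical with centre $\rho$} if $\E[Z;\tau\le t]/L(t)$ converges, as
$t\to\infty$, to a probability measure $\rho$.

\begin{maintheorem}\label{thm:B}
Assume H1--H3. If the system is critical with centre $\rho$, then $\cL$ is star-shaped about
$\rho$.
\end{maintheorem}

\section{Renewal estimates for continued fraction mixing sequences}\label{sec:renewal}

Let $Z_n=Z\circ F^{n-1}$, $S_n=Z_1+\dots+Z_n$ and $\tau_n=|S_n|$. The \emph{renewal measure}
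is the countably supported measure
\[
 G=\sum_{n\ge0}\PP(S_n\in\cdot\,).
\]
Constants $C,c>0$, and the meaning of ``$t$ large'', may depend on the process and on fixed
parameters such as $\eps$ and $\eta$. They never depend on $t$ or on the measures and sets
being estimated. We use freely that $a(t)\to\infty$, that $a(t)\le t$ for $t\ge1$, and that
$a(\eps t)\ge\eps a(t)$ for $\eps\le1$.

\begin{proposition}\label{prop:renewal}
Let $\eta\in(0,1)$. The following hold for large $t$ and all $A\subset\cM(t)$.
\begin{enumerate}
\item[(a)] For each $\eps\in(0,1)$, $G(A)\le C\,\cG_{\eps,t}(A^{\eta t})+C/t$.
\item[(b)] For each $\eps\le\eps_0(\eta)$, $\cG_{\eps,t}(A)\le C\,G(A^{\eta t})+C/t$.
\end{enumerate}
\end{proposition}

\subsection{Consequences of mixing}
Put $\kappa=1+\psi(1)$. If $U\ge0$ is a function of $W_1,\dots,W_k$ and $V\ge0$ is a function
of $W_{k+1},W_{k+2},\dots$, then
\begin{equation}\label{eq:upper}
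 \E[UV]\le\kappa\,\E U\,\E V .
\end{equation}
Fix $q$ with $\psi(q+1)\le1/4$, and then $R$ with $\kappa^2\PP(\tau_q>R)\le1/4$. If $V$ depends
only on $W_{k+q+1},W_{k+q+2},\dots$, then
\begin{equation}\label{eq:glue}
 \E[UV;\ \tau_{k+q}-\tau_k\le R]\ge\tfrac12\,\E U\,\E V .
\end{equation}
Indeed $\E[UV]\ge\frac34\E U\,\E V$, and by two applications of \eqref{eq:upper} the excluded
event contributes at most $\frac14\E U\,\E V$. Summing over the values of $(W_1,\dots,W_k)$
extends both inequalities to non-negative functions of the two blocks jointly, with
independent blocks on the right.

The next lemma replaces a mixing rate. We write $\E g$ for $\E g(W)$.

\begin{lemma}\label{lem:poisson}
Given $K,\gamma>0$ there is $b_0$ with the following property. Let $b\ge b_0$, and let $g\ge0$
and $v$ be integrable functions of a word with $b\,\E|g-1|\le K$. Then for $1\le k\le b$,
\[
 \Big|\E\Big[v(W_k)\prod_{j\le b,\ j\ne k}g(W_j)\Big]-e^{b\E(g-1)}\,\E v\Big|\le\gamma\,\E|v| .
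\]
Moreover, any product of $g(W_j)$ over at most $b$ distinct indices has expectation at most
$e^{\kappa K}$.
\end{lemma}

\begin{proof}
Put $h=g-1$ and expand $\prod g(W_j)=\sum_J\prod_{j\in J}h(W_j)$. There are at most $b^r/r!$
sets $J$ of size $r$, so the last assertion follows from \eqref{eq:upper}.

For $\#J=r$, the difference between $\E[v(W_k)\prod_Jh(W_j)]$ and $\E v\,(\E h)^r$ is at most
$2\kappa^r(K/b)^r\E|v|$. If the points of $J\cup\{k\}$ are at mutual distances at least $n$,
the factor $2\kappa^r$ improves to $(1+\psi(n))^r-1$. Only $O_{r,n}(b^{r-1})$ sets fail this
condition. By dominated convergence in $r$, the sum of all the differences is at most
\[
 \big(e^{(1+\psi(n))K}-e^K+o(1)\big)\E|v|
\]
as $b\to\infty$, uniformly in $g,v,k$. Take $n$ large. The comparison terms add up to
$\E v\,(1+\E h)^{b-1}$, and $(1+\E h)^{b-1}-e^{b\E h}\to0$ uniformly.
\end{proof}

\subsection{The rate function as an entropy}
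Fix $u$. A \emph{weight} is a bounded function $g\ge0$ of a word which vanishes on words longer
than $u$. Let $\Phi(x)=x\log x-x+1$. Young's inequality $xz\le\Phi(x)-1+e^z$ and $\Phi(0)=1$ give
$\E[gZ(\lambda)]\le\E\Phi(g)$ for admissible $\lambda$. Hence
\begin{equation}\label{eq:young}
 \Lambda_u\big(s\,\E[gZ]\big)\le s\,\E\Phi(g)\qquad(s>0).
\end{equation}

\begin{lemma}\label{lem:dual}
For $y\in\cM$ and $r,I>0$, at least one of the following holds.
\begin{enumerate}
\item[(i)] There are $s>0$ and a weight $g$ with $\|s\E[gZ]-y\|<3r$ and $s\E\Phi(g)<I$.
\item[(ii)] There is an admissible $\lambda$ with $r\|\lambda\|_\infty\le2I$ and
$x(\lambda)\ge I+\frac r2\|\lambda\|_\infty$ for all $x\in B(y,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Phi$ is convex, the pairs $(s\E[gZ],v)$ with $v\ge s\E\Phi(g)$ form a convex cone. If (i)
fails, the cone misses the open convex set $B(y,3r)\times(-\infty,I)$. By the Hahn--Banach
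theorem there are $\lambda\in C(X)$ and $\beta\in\R$ such that $x(\lambda)-\beta v$ is
non-positive on the cone and positive on the open set. Letting $v\to\infty$ in the cone shows
$\beta\ge0$, so we may assume $\beta\in\{0,1\}$. Testing with $x\pm r\delta_\xi$, $\xi\in X$,
gives
\[
 x(\lambda)\ge\beta I+r\|\lambda\|_\infty\qquad\text{for }x\in B(y,r).
\]
If $\beta=1$, the weight $g=e^{Z(\lambda)}1_{\{\tau\le u\}}$ satisfies
$\E[g\log g]\le\E\Phi(g)$, that is, $\E g\le1$. So $\lambda$ is admissible, and (ii) holds if
$r\|\lambda\|_\infty\le2I$. Otherwise scale $\lambda$ down until $r\|\lambda\|_\infty=2I$, and
(ii) holds again. If $\beta=0$, then $\lambda\ne0$ and $Z(\lambda)\le0$ almost surely on
$\{\tau\le u\}$. All positive multiples of $\lambda$ are then admissible, and we take the one
with $r\|\lambda\|_\infty=2I$.
\end{proof}

\subsection{Short excursions}
Let $G_u=\sum_{n\ge0}\PP(S_n\in\cdot\,,\ |Z_k|\le u\text{ for all }k\le n)$.

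\begin{lemma}\label{lem:short-upper}
Fix $\eps,\eta\in(0,1)$, and put $u=\eps t$, $r=\eta t$. For large $t$ and every
$D\subset\cM(t)$ of diameter less than $r$,
\[
 G_u(D)\le C\,a(t)\,e^{-I},\qquad\text{where }I=\min\{\Lambda_u(D^{3r}),\sqrt t\}.
\]
\end{lemma}

\begin{proof}
Pick $y\in D$. If $I>0$, alternative (i) of Lemma~\ref{lem:dual} is excluded by
\eqref{eq:young}, and we take $\lambda$ from (ii). If $I=0$, take $\lambda=0$. Put
\[
 \sigma=\frac1{3t}+\frac\eta6\|\lambda\|_\infty,\qquad g_0=e^{Z(\lambda)}1_{\{\tau\le u\}},\qquad
 g=g_0e^{-\sigma\tau}.
\]
Then $x(\lambda)-\sigma|x|\ge I-1$ on $D$, and so
\begin{equation}\label{eq:chernoff}
 G_u(D)\le e^{1-I}\sum_{n\ge0}\E\prod_{k\le n}g(W_k).
\end{equation}

Let $\Delta=1-\E g$. Since $\E g_0\le1$, we have $\Delta\ge\E[g_0(1-e^{-\sigma\tau})]$. With
$K_0=6/\eta$ we have $\|\lambda\|_\infty\le K_0\sigma$, and therefore
\[
 (g-1)^+\le(g_0-1)^+\le g_0(1-e^{-\|\lambda\|_\infty\tau})\le K_0\,g_0(1-e^{-\sigma\tau}).
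\]
It follows that $\E|g-1|=2\E(g-1)^++\Delta\le(2K_0+1)\Delta$. Next,
$1-e^{-\sigma\tau}\le g_0(1-e^{-\sigma\tau})+|g-1|$, so
\[
 (2K_0+2)\Delta\ge\E[1-e^{-\tau/(3t)}]\ge\frac1{4a(t)} .
\]
Finally $\|\lambda\|_\infty\le2/(\eta\sqrt t)$, so
$\Delta\le\PP(\tau>u)+\E[1-e^{-(\|\lambda\|_\infty+\sigma)\tau}]$ tends to $0$, uniformly in $D$.

Let $b=\lceil\log(4\kappa)/\Delta\rceil$. Then $b\to\infty$, $b\le Ca(t)$, and $b\,\E|g-1|\le K$
for a constant $K$. Lemma~\ref{lem:poisson} with $v=g$ and $\gamma=1/(4\kappa)$ gives
$\E\prod_{k\le b}g(W_k)\le1/(2\kappa)$. By \eqref{eq:upper}, the $n$th term in
\eqref{eq:chernoff} is at most $2^{-\lfloor n/b\rfloor}e^{\kappa K}$. The sum is thus at most
$2be^{\kappa K}$.
\end{proof}

\begin{lemma}\label{lem:short-lower}
For every $\eta\in(0,1)$ there is $\eps_0>0$ with the following property. Fix $\eps\le\eps_0$ and
put $u=\eps t$. For large $t$, every $y\in\cM(t)$ with $\Lambda_u(y)\le\sqrt t$, and every set $D$,
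\[
 G\big((D+y)^{\eta t}\big)\ge c\,e^{-\Lambda_u(y)}\,G(D).
\]
\end{lemma}

\begin{proof}
We change the measure on blocks of excursions. The blocks are chosen to have bounded entropy, so
that Lemma~\ref{lem:poisson} applies, and to be few enough for the loss in \eqref{eq:glue} to be
absorbed. Put $\delta=\eta/40$ and $I=\Lambda_u(y)+1$. Alternative (ii) of Lemma~\ref{lem:dual} is
impossible, so there are $s>0$ and a weight $g_0$ with
\[
 \|s\E[g_0Z]-y\|<\delta t,\qquad s\E\Phi(g_0)<I .
\]
In particular $s\E[g_0\tau]\le4t$.

\emph{Step 1: adjusting the weight.} Let $b_0,m_0$ be integers, fixed below in terms of $\delta$.
Choose $R_0$ with $(b_0+1)\PP(\tau>R_0)\le1$, and assume $u\ge R_0$. Put
\[
 m=\lceil\delta I\rceil+m_0,\quad s'=(1-4\delta)s,\quad b=\lceil s'/m\rceil+b_0,\quad
 g_1=\frac{s'g_0+(bm-s')1_{\{\tau\le R_0\}}}{bm}.
\]
Here $m=O(\sqrt t)$ and $0\le bm-s'\le(b_0+1)m$. Hence, for large $t$, we have
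$\|bm\E[g_1Z]-y\|\le18\delta t$ and $bm\E[g_1\tau]\le5t$. By convexity,
$bm\E\Phi(g_1)\le(1-4\delta)I+m$.

Define the weight $g$ to be $1$ where $|g_1-1|\le\delta$, and $g_1$ elsewhere. Since
$|g-g_1|\le2\delta g_1$ and $\Phi(g)\le\Phi(g_1)$,
\begin{equation}\label{eq:g}
 \|bm\E[gZ]-y\|\le28\delta t,\qquad bm\E[g\tau]\le6t,\qquad bm\E\Phi(g)\le(1-4\delta)I+m .
\end{equation}
In particular $b\,\E\Phi(g)\le1+1/\delta$. The ratio $|x-1|/\Phi(x)$ is bounded on
$\{x\ge0:|x-1|\ge\delta\}$, and $|g\log g|\le\Phi(g)+|g-1|$. So $b\,\E|g-1|$ and
$b\,\E|g\log g|$ are at most a constant $K$ depending only on $\delta$.

\emph{Step 2: one block.} Let $\PP_b$ be the law of $(W_1,\dots,W_b)$. Let $Q$ have density
$\Xi^{-1}\prod_{j\le b}g(W_j)$ with respect to $\PP_b$, where $\Xi$ normalises.
Lemma~\ref{lem:poisson}, applied to $g$ and to $gv$, gives
\[
 \log\Xi=b\,\E(g-1)+o(1),\qquad \E_Q\,v(W_k)=\E[gv]+o(1)\,\E[g|v|].
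\]
Here $o(1)\to0$ as $b_0\to\infty$, uniformly in everything but $\delta$. Taking $v=\log g$ on
$\{g>0\}$ shows that the relative entropy is $H(Q|\PP_b)=b\,\E\Phi(g)+o(1)$. Taking
$v=Z(\varphi_i)$ for each $i$ shows that $\|m\E_QS_b-bm\E[gZ]\|=o(1)t$. Fix $b_0$ so large that
\[
 \Xi\ge\tfrac12e^{-K},\qquad H(Q|\PP_b)\le b\,\E\Phi(g)+1,\qquad\|m\E_QS_b-y\|\le30\delta t .
\]
Now expand $\tau_b^2=\sum_{k,k'}|Z_k||Z_{k'}|$. Apply \eqref{eq:upper} on either side of $k$ and
$k'$, and bound the remaining products by $e^{\kappa K}$. With \eqref{eq:g} and $\tau\le u$ on
$\{g>0\}$, this gives
\[
 m\,\E_Q\tau_b^2\le C_\delta\,m\big(b\,\E[g\tau^2]+(b\,\E[g\tau])^2\big)
 \le36\,C_\delta\,(\eps+1/m_0)\,t^2,
\]
where $C_\delta$ depends only on $K$ and $\kappa$. Fix $\eps_0$ and $m_0$ so that the right side is
at most $\delta^3t^2$.

\emph{Step 3: joining the blocks.} Let $\mathcal A$ be the set of $m$-tuples of blocks whose total
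occupation measure lies within $31\delta t$ of $y$. Since $\|\cdot\|$ comes from an inner product,
Chebyshev's inequality gives $Q^m(\mathcal A)\ge1-\delta$. The standard entropy inequality then gives
\[
 (1-\delta)\log\frac1{\PP_b^m(\mathcal A)}\le mH(Q|\PP_b)+\log2\le(1-4\delta)I+2m+1 .
\]
As $3m\le3\delta I+3m_0+3$, we obtain $2^{-m}\PP_b^m(\mathcal A)\ge ce^{-I}$.

Place $m$ blocks of $b$ excursions, each followed by a gap of $q$ excursions, and then a final block
of $n$ excursions. Applying \eqref{eq:glue} at each gap, and noting that $31\delta t+mR<\eta t$ for
large $t$, we get
\[
 \PP\big(S_{m(b+q)+n}\in(D+y)^{\eta t}\big)\ge2^{-m}\,\PP_b^m(\mathcal A)\,\PP(S_n\in D).
\]
Summing over $n\ge0$ completes the proof.
\end{proof}

\subsection{Long excursions}

\begin{lemma}\label{lem:long}
Fix $N\ge0$. For large $u$ and every set $D$, we have
$G(D^{2u})\ge c\,a(u)^{N+1}\nu_u^{*N}(D)$.
\end{lemma}

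\begin{proof}
Let $n\le n_1=\lfloor\frac12(2\kappa)^{-N}a(u)\rfloor$, and let $J\subset\{1,\dots,n\}$ consist of
$N$ points at mutual distances greater than $q$. Let $E_{n,J}$ be the event that $|Z_k|>u$ for
$k\in J$, that $\sum_{k\in J}Z_k\in D$, and that the other excursions among the first $n$ have total
length at most $u$.

The first two conditions have probability at least $2^{-N}\nu_u^{*N}(D)$. If the third fails, then
$\sum_{k\le n,\,k\notin J}\min\{1,|Z_k|/u\}\ge1$. So by \eqref{eq:upper},
\[
 \PP(E_{n,J})\ge\big(2^{-N}-\kappa^Nn/a(u)\big)\nu_u^{*N}(D)\ge2^{-N-1}\nu_u^{*N}(D).
\]
For fixed $n$ these events are disjoint and imply $S_n\in D^{2u}$. There are at least $cn_1^{N+1}$
pairs $(n,J)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:renewal}}
Write $u=\eps t$. Throughout, $N\le3/\eps$, so $a(t)^{N+1}e^{-\sqrt t}\le C/t$. Since $\cM(t)$ is
$t$ times a compact set, for any fixed $\eta'>0$ it can be partitioned into a bounded number of cells
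$D_i$ of diameter less than $r=\eta't$.

(a) Cutting the sequence at its excursions longer than $u$ and using \eqref{eq:upper}, we find
\[
 G(A)\le\sum_{N\le3/\eps}\kappa^{2N}\int G_u^{*(N+1)}(A-z)\,\nu_u^{*N}(dz).
\]
Take $\eta'=\eta/(4+12/\eps)$. The integrand is at most the sum of $\prod_{l=0}^NG_u(D_{i_l})$ over
those $(i_0,\dots,i_N)$ for which $D_{i_0}+\dots+D_{i_N}$ meets $A-z$. For such a tuple,
$D_{i_0}^{3r}+\dots+D_{i_N}^{3r}\subset A^{\eta t}-z$. Subadditivity therefore gives
$\sum_l\Lambda_u(D_{i_l}^{3r})\ge\Lambda_u(A^{\eta t}-z)$. By Lemma~\ref{lem:short-upper} the integrand
is at most
\[
 C\,a(t)^{N+1}\big(e^{-\Lambda_u(A^{\eta t}-z)}+e^{-\sqrt t}\big),
\]
which proves (a).

(b) Take $\eta'=\eta/4$. Let $\eps_0\le\eta/8$ be small enough for Lemma~\ref{lem:short-lower} with
$\eta/4$ in place of $\eta$. Choose $y_i\in D_i$ with $\Lambda_u(y_i)\le\Lambda_u(D_i)+1$. For
$z\in\cM$,
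\[
 e^{-\Lambda_u(A-z)}\le e\sum_ie^{-\Lambda_u(y_i)}\,1\{z\in A^{\eta t/4}-y_i\}.
\]
Integrate against $a(t)^{N+1}\nu_u^{*N}$. The indices with $\Lambda_u(y_i)>\sqrt t$ contribute at most
$C/t$. By Lemma~\ref{lem:long}, every other index contributes at most
$Ce^{-\Lambda_u(y_i)}G(A^{\eta t/2}-y_i)$. By Lemma~\ref{lem:short-lower} this is at most
$CG(A^{\eta t})$. \qed

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proofs}

By H2 we may work with $\hat e_n$ in place of $e_n$. For non-zero $x,x'\in\cM$ we have
\begin{equation}\label{eq:normalise}
 \Big\|\frac x{|x|}-\frac{x'}{|x'|}\Big\|\le\frac{3\|x-x'\|}{|x|}.
\end{equation}
Consequently, for such $x,x'$,
\begin{equation}\label{eq:perturb}
 x\in T_\eps(p,w),\quad\|x-x'\|\le\eta|x|\quad\Longrightarrow\quad x'\in T_{\eps+3\eta}(p,w).
\end{equation}

\subsection{Encoding $\cL$ in the renewal measure}\label{sec:green}
Define
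\[
 \Gamma_\eps(p)=\E\int_{T_\eps(p,W)}\min\{1,\tau/|x|\}\,G(dx),
\]
which is non-decreasing in $\eps$. Note that $G\{|x|\le v\}\le v+1$, because $\tau_n\ge n$.

\begin{proposition}\label{prop:green}
We have $p\in\cL$ if and only if $\Gamma_\eps(p)=\infty$ for every $\eps>0$.
\end{proposition}

\begin{proof}
For $n\ge1$ put
\[
 \chi_n^\eps=\min\{1,|W_{n+1}|/\tau_n\}\;1\{S_n\in T_\eps(p,W_{n+1})\}.
\]

Suppose that $\Gamma_\eps(p)<\infty$ for some $\eps\in(0,1)$. By \eqref{eq:upper},
$\sum_n\chi^\eps_n<\infty$ almost surely. If $\|\hat e_k-p\|<\eps/2$, then $\|\hat e_l-p\|<\eps$ for all
integers $l\in[k,(1+\eps/4)k]$. For large $k$, the excursions $W_{n+1}$ whose time intervals
$[\tau_n,\tau_{n+1}]$ meet this interval satisfy $S_n\in T_\eps(p,W_{n+1})$ and $\tau_n\le2k$. Their total
length is at least $\eps k/4$, so they contribute at least $\eps/8$ to $\sum\chi_n^\eps$. Their indices
tend to infinity with $k$. Hence this happens for only finitely many $k$, and $p\notin\cL$.

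Conversely, suppose that $p$ is at distance more than $3\eps$ from $\cL$. Choose $k_0$ so that
\[
 \Omega=\{\|\hat e_k-p\|>3\eps\text{ for all }k\ge k_0\}
\]
has probability at least $1-1/(2\kappa)$. Applying \eqref{eq:upper} to the complement of $\Omega$ gives
\[
 \E\chi_n^{2\eps}\le2\,\E\big[\chi_n^{2\eps}\,1_\Omega\circ F^{n+1}\big].
\]
Fix a point of $Y$, and let $n\ge1$ be the first index, if there is one, at which
$1_\Omega\circ F^{n+1}=1$. Put $K=k_0+1+2/\eps$. For $k\ge K\tau_{n+1}$, deleting the first $\tau_{n+1}$
terms changes $\hat e_k$ by at most $\eps$, so $\|\hat e_k-p\|>2\eps$. Thus $\chi_l^{2\eps}=0$ once
$\tau_l\ge K\tau_{n+1}$. The terms $\chi^{2\eps}_l$ with $l>n$ and $\tau_{l+1}<K\tau_{n+1}$ add up to at
most $K$, and at most two other terms with $l\ge n$ are non-zero. Therefore
$\sum_l\chi_l^{2\eps}1_\Omega\circ F^{l+1}\le K+2$ everywhere, and $\sum_n\E\chi_n^{2\eps}<\infty$.

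Now let $n\ge3R/\eps$. If $S_n\in T_\eps(p,W_{n+q+1})$ and $\tau_{n+q}-\tau_n\le R$, then
$\tau_{n+q}\le2\tau_n$, and $S_{n+q}\in T_{2\eps}(p,W_{n+q+1})$ by \eqref{eq:perturb}. So
\eqref{eq:glue} shows that the contribution of $\PP(S_n\in\cdot\,)$ to $\Gamma_\eps(p)$ is at most
$4\E\chi^{2\eps}_{n+q}$. Hence $\Gamma_\eps(p)<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $t$ run over the powers of $2$. Up to a factor $2$,
\[
 \Gamma_\eps(p)\quad\text{equals}\quad
 \sum_t\E\Big[\min\{1,\tau/t\}\;G\big(T_\eps(p,W)\cap\{t\le|x|<2t\}\big)\Big].
\]
Each term of this series, and of \eqref{eq:Sigma}, is finite, so only large $t$ matter.

Let $p\in\cL$ and $\eps\in(0,1)$. For $A=T_{\eps/2}(p,w)\cap\{t\le|x|<2t\}$, \eqref{eq:perturb} gives
$A^{\eps t/6}\cap\cM\subset T_{\eps,t}(p,w)$. Proposition~\ref{prop:renewal}(a) then yields
$\Gamma_{\eps/2}(p)\le C\Sigma_\eps(p)+C$. By Proposition~\ref{prop:green}, $\Sigma_\eps(p)=\infty$.

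Let $p\notin\cL$, and choose $\gamma\in(0,1)$ with $\Gamma_\gamma(p)<\infty$. Put $\eta=\gamma/12$, and let
$\eps\le\min\{\eps_0(\eta),\gamma/2\}$. For $A=T_{\eps,t}(p,w)$, \eqref{eq:perturb} gives
\[
 A^{\eta t}\cap\cM\subset T_\gamma(p,w)\cap\{t/4\le|x|\le4t\}.
\]
Proposition~\ref{prop:renewal}(b) then yields $\Sigma_\eps(p)\le C\Gamma_\gamma(p)+C<\infty$. \qed

\medskip
Corollary~\ref{cor:univ} follows, since \eqref{eq:Sigma} involves only the law of $W$.

\subsection{Proof of Theorem~\ref{thm:B}}
We have $L(t)=\E[\tau;\tau\le t]+t\PP(\tau>t)$ and $L'(t)=\PP(\tau>t)$. So criticality implies
$tL'(t)/L(t)\to0$, and $L$ is slowly varying. For fixed $\eps$, using \eqref{eq:young} with
$g=1_{\{\tau\le\eps t\}}$, the measures $y_t=a(t)\E[Z;\tau\le\eps t]$ therefore satisfy
\begin{equation}\label{eq:drift}
 y_t/t\to\rho,\qquad\Lambda_{\eps t}(y_t)\le a(t)\PP(\tau>\eps t)\to0 .
\end{equation}
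By Lemma~\ref{lem:short-lower}, for each $\eta>0$, all large $t$ and all sets $D$,
\begin{equation}\label{eq:translate}
 G(D)\le C\,G\big((D+t\rho)^{\eta t}\big).
\end{equation}

Let $p\in\cL$, $\beta>0$ and $p'=(p+\beta\rho)/(1+\beta)$. Fix a small $\eps>0$ and a word $w$, and let
$v$ run over the non-negative powers of $1+\eps$. Let $D_v$ consist of those $x\in T_\eps(p,w)$ for which
the defining inequality holds with some $j$ such that $v\le|x|+j<(1+\eps)v$. On $D_v$ we have
$v\le|x|+|w|$, and hence
\[
 \min\{1,|w|/|x|\}\le2\min\{1,|w|/v\}.
\]
Suppose that $x'\in\cM$ is within $\eps\beta v/4$ of $x+\beta v\rho$, where $x\in D_v$. Then
$\beta v/2\le|x'|\le(2+2\beta)v$, and
\[
 \|x'+w[j]-v(1+\beta)p'\|\le4\eps(1+\beta)v .
\]
So $x'\in T_{13\eps}(p',w)$ by \eqref{eq:normalise}. The bounds on $|x'|$ show that each $x'$ arises from
boundedly many $v$, and that $\min\{1,|w|/v\}\le C\min\{1,|w|/|x'|\}$. Apply \eqref{eq:translate} to $D_v$
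with $t=\beta v$, sum over large $v$, and integrate over $w$. This gives
$\Gamma_\eps(p)\le C+C\,\Gamma_{13\eps}(p')$. Hence $p'\in\cL$ by Proposition~\ref{prop:green}. As $\cL$ is
closed, it contains the segment from $p$ to $\rho$. \qed

\section{Proofs of Theorems~\ref{thm:rv}, \ref{thm:entropy} and~\ref{thm:star}}\label{sec:examples}

We use the words of Remark~\ref{rem:models}. In each case their letters are the $\xi_i$, so
$\cL\subset\pi\cS$.

\subsection{Regularly varying tails}

\begin{proof}[Proof of Theorem~\ref{thm:rv}]
Put $P_i(t)=\PP(\text{type }i,\ \tau>t)\sim\ell_i(t)/t$, $L_i(t)=\int_0^tP_i$ and $\theta_i=\ell_i/L$. By
Karamata's theorem \cite[Proposition 1.5.9a]{BGT}, $L_i$ and $L$ are slowly varying and $\ell_i/L_i\to0$. So
$\theta_i$ is slowly varying and tends to $0$. Also $L_i/L\to\rho_i$, and the system is critical with centre
$\pi\vrho$. By slow variation, $J\in\cJ$ exactly when $\sum_t\prod_{j\in J}\theta_j(t)=\infty$, the sum being
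over powers of $2$.

\emph{Lower bound.} Let $J\in\cJ$ and $\vp=\beta\vrho+\sum_{j\in J}r_j\vv_j\in\cS$ with $\beta,r_j>0$. Let
$\eps$ be smaller than every $r_j$. In \eqref{eq:cG} keep only $N=\#J$. Keep only those $z$ which are the sum,
over $j\in J$, of an excursion of type $j$ with length between $r_jt$ and $(r_j+\eps/(10d))t$. By regular
variation, these have $\nu_{\eps t}^{*N}$-measure at least $c\prod_{j\in J}(\theta_j(t)/a(t))$.

With $y_t$ as in \eqref{eq:drift}, we have $\beta y_t+z\in T_{\eps,t}(\pi\vp,w)$ for large $t$ and every word
$w$, using the empty initial segment of $w$. Since $\Lambda_{\eps t}(\beta y_t)\to0$ and
$a(t)\E\min\{1,\tau/t\}=1$, the $t$th term of $\Sigma_\eps(\pi\vp)$ is at least $c\prod_J\theta_j(t)$. So
$\pi\vp\in\cL$ by Theorem~\ref{thm:A}. Taking closures gives one inclusion.

\emph{Upper bound.} Suppose that $\vp\in\cS$ lies outside the stated union. Let
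$\beta=\min\{p_i/\rho_i:\rho_i>0\}$, attained at $i_0$, and let $J=\{j:p_j>\beta\rho_j\}$. Then $\vp$ is a convex
combination of $\vrho$ and the $\vv_j$ with $j\in J$, so $J\notin\cJ$. Also $i_0\notin J$.

For $\gamma>0$ and $j\in J$, put $\beta_j=\rho_j/\rho_{i_0}+\gamma$. Choose $\lambda_j\in C(X)$ equal to $1$ at
$\xi_j$, to $-\beta_j$ at $\xi_{i_0}$, and to $0$ at the other fixed points. Fix $\gamma$ so small that
$(\pi\vp)(\lambda_j)=p_j-\beta\rho_j-\gamma p_{i_0}>2\gamma$ for all $j\in J$. Let $\eps\le\gamma/(8d)$ be so small
that every probability measure within $\eps$ of $\pi\vp$ gives each $\lambda_j$ an integral above $\gamma$. Put
\[
 u=\eps t,\qquad s=s_j(t)=\frac{\gamma t}{4d\log(1/\theta_j(t))},
\]
so that $s\to\infty$ and $s=o(t)$.

We claim that $\lambda_j/s$ is $u$-admissible for large $t$. Integration by parts gives
\[
 s\big(\E[e^{Z(\lambda_j)/s};\tau\le u]-1\big)\le
 \int_0^ue^{x/s}P_j(x)\,dx-\beta_j\int_0^\infty e^{-\beta_jx/s}P_{i_0}(x)\,dx .
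\]
By slow variation of $L_{i_0}$, the subtracted term is at least $(\rho_j+\gamma\rho_{i_0}-o(1))L(s)$. By slow
variation of $L_j$, the part $x\le s$ of the first integral is $(\rho_j+o(1))L(s)$. We have
$e^{u/s}\le\theta_j(t)^{-1/2}$, and Potter's bound \cite[Theorem 1.5.6]{BGT} gives
$\theta_j(s)\le C(t/s)\theta_j(t)$. So the remaining part is at most
\[
 ue^{u/s}P_j(s)\le C(t/s)^2\,\theta_j(t)^{1/2}L(s)=o(L(s)).
\]
This proves the claim.

The $t$th term of $\Sigma_\eps(\pi\vp)$ is a sum of integrals over $W$ and $N\le3/\eps$ further excursions, with
total occupation measure $z$. Split each integral according to the types of these $N+1$ excursions and to whether
$|W|>u$. Let $J'$ be the set of types of those longer than $u$. Each of them contributes a factor at most
$a(t)P_i(u)\le C\theta_i(t)$, where $i$ is its type. If $|W|\le u$, then $W$ contributes a factor at most $1$.

For $j\in J\setminus J'$, every $y\in T_{\eps,t}(\pi\vp,W)-z$ satisfies
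$y(\lambda_j)\ge\gamma t/2-u\ge\gamma t/4$. By the claim, $e^{-\Lambda_u(y)}\le\theta_j(t)^d$. Using the $j$ with
the smallest $\theta_j(t)$ bounds the exponential factor by $\prod_{j\in J\setminus J'}\theta_j(t)$. Thus the $t$th
term is at most $C\prod_J\theta_j(t)$, which is summable. By Theorem~\ref{thm:A}, $\pi\vp\notin\cL$.
\end{proof}

\subsection{An entropy surface}
We treat this example directly, so that the source of the entropy is visible.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
For $k\ge3$ put $m_k=\lceil\log k\rceil$, $l_k=2^{k^4}$ and $\omega_k=2^{-k^2}$. There are four strings
$0i\cdots i$ of \emph{level} $k$. Those of types $1$ and $2$ have length $l_k$ and probability $\omega_k$ each.
Those of types $3$ and $4$ have length $m_kl_k$ and probability $\omega_k/m_k$ each. The remaining probability goes
to the string $0$, which has level $0$. The types of the successive excursions of level $k$ are independent and
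identically distributed, and these sequences are independent for different $k$.

Let $\sigma_k$ be the index of the first excursion of level at least $k$. The probability that
$\sigma_k>k/\omega_k$ is at most $e^{-k}$. The probability that fewer than $2^k$ excursions of level $k$ precede
$\sigma_{k+1}$ is $O(2^k\omega_{k+1}/\omega_k)=O(2^{-k})$. So almost surely neither happens for large $k$. The
excursions of level below $k$ which precede $\sigma_{k+1}$ then have total length $o(l_k)$. From the end of
excursion $\sigma_k$ to the start of excursion $\sigma_{k+1}$, the vector of time fractions of the four types is
therefore within $o(1)$ of the one computed from level $k$ alone.

By Hoeffding's inequality, almost surely for large $k$ and all $n\ge2^k$, the type frequencies among the first $n$
excursions of level $k$ are within $1/k$ of their means. So at the start of excursion $\sigma_{k+1}$ the vector is
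within $o(1)$ of the barycentre of $\cS$. During that excursion it stays within $o(1)$ of a segment from the
barycentre to a vertex. On these segments $p_1=p_2$ or $p_3=p_4$.

Let $\vp$ be interior, with $p_3>p_4$ say, and let $H$ denote the left side of the inequality in the theorem.

Suppose that $H>p_3$. Then $p_1\ne p_2$, so $\vp$ is on none of the segments. Suppose that the vector computed from
level $k$ comes close to $\vp$. Both types $3$ and $4$ have then appeared, so at least one such excursion is complete,
and the time of type $3$ is at least $m_kl_k$. The number $n$ of completed excursions of types $1$ and $2$ is thus at
least $m_k((p_1+p_2)/p_3-\delta)$, and the proportion of type $1$ among them is within $\delta$ of $p_1/(p_1+p_2)$.
Here $\delta$ is as small as we like if the neighbourhood of $\vp$ is small and $k$ is large. By the Chernoff bound
for a fair coin, summed over $n$, this has probability $O(k^{-\alpha})$ with $\alpha$ as close to $H/p_3>1$ as we
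like. By the Borel--Cantelli lemma, $\pi\vp\notin\cL$.

Suppose that $H<p_3$, and put $n_i=\lfloor m_kp_i/p_3\rfloor$. Consider the event that level $k$ begins with $n_1$
excursions of type $1$ and $n_2$ of type $2$, in any order, followed by one of type $3$ and then one of type $4$. By
Stirling's formula its probability is $k^{-H/p_3+o(1)}$. These events are independent, so infinitely many occur. When
one occurs, the vector equals $\vp+o(1)$ after a fraction $p_4/p_3$ of the last excursion. Hence $\pi\vp\in\cL$. The
case $H=p_3$ follows because $\cL$ is closed: move a little mass from $p_4$ to $p_3$.
\end{proof}

\subsection{Prescribed star-shaped sets}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
For $\vp\in\cS$, concatenate the blocks $1^{\lfloor mp_1\rfloor}\cdots d^{\lfloor mp_d\rfloor}$ for $m=1,2,\dots$. Let
$w(\vp,n)$ consist of $0$ followed by the first $n-1$ symbols of this sequence. Uniformly in $\vp$, an initial segment
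of length $j$ has $O(\sqrt j)$ runs and contains $jp_i+O(\sqrt j)$ symbols $i$.

Choose $\vp_3,\vp_4,\dots$ in $K$ so that each point of a countable dense subset of $K$ appears along an infinite
arithmetic progression. With a normalising constant $c$, draw the \emph{ordinary} string $w(\vrho,n)$ with probability
$cn^{-2}$ for $n\ge1$, and the \emph{exceptional} string $w(\vp_k,2^k)$ with probability $c2^{-k}/\log k$ for $k\ge3$.
Then $\PP(\tau>n)\sim c/n$ and $L(t)\sim c\log t$, while $\E[\tau;\text{exceptional},\ \tau\le t]=o(\log t)$. Since
$\E\sqrt\tau<\infty$, S1 holds and the system is critical with centre $\pi\vrho$.

Let $\vp$ belong to the dense subset. Fix $\eps$ and a power of two $M\ge4/\eps$. If $\vp_k=\vp$ and $t=2^k/M$ is large,
then $y_t$ from \eqref{eq:drift} lies in $T_{\eps,t}(\pi\vp,w)$ for the word $w$ of the $k$th exceptional string. The
term $N=0$ therefore contributes at least a constant times $a(t)2^{-k}/\log k\asymp1/(k\log k)$ to
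$\Sigma_\eps(\pi\vp)$. The sum over the progression diverges. By Theorem~\ref{thm:A} and closedness,
$\pi K\subset\cL$.

For the other inclusion we truncate as in \cite{DV}. Let $n=2^j$ and $v=n(\log n)^{3/4}$. With probability
$1-O(j^{-3/2})$, at most one of the first $n$ excursions is longer than $v$. The total length of those not longer than
$v$ has mean asymptotic to $cn\log n$, and the total length of the exceptional ones among them has mean $o(n\log n)$.
Both have variance $O(nv)$, so they deviate from their means by more than $n(\log n)^{15/16}$ with probability
$O(j^{-9/8})$.

By the Borel--Cantelli lemma and monotonicity, almost surely $\liminf\tau_n/(n\log n)>0$ as $n\to\infty$ through all
integers. Moreover the exceptional excursions among the first $n+1$, with at most one omitted, have total length
$o(\tau_n)$. For $\tau_n\le l\le\tau_{n+1}$, the errors in the symbol counts up to time $l$ add up to
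$O(\sqrt{nl})=o(l)$. Hence $\hat e_l$ is within $o(1)$ of a segment from $\pi\vrho$ to some $\pi\vp_k$. This segment lies
in $\pi K$, so $\cL\subset\pi K$.
\end{proof}

\subsection{The role of the mixing assumption}\label{sec:mixing}
Take $d=2$, and concatenate strings according to the following stationary Markov chain. The string $01^n$ is always
followed by $02^n$. Any other string is followed by $0$ with probability $1/2$, and by $01^n$ with probability $cn^{-2}$
for $n\ge1$. Then $\psi(n)\to0$ exponentially, but $\psi(1)=\infty$. Each sequence $\tau^{(i)}\circ F^n$ is continued
fraction mixing on its own.

Along a typical orbit, the number of symbols $2$ exceeds the number of symbols $1$ by at most a constant, so
$\delta_{\xi_2}\notin\cL$. For independent excursions with the same law, Theorem~\ref{thm:rv} gives $\cL=\pi\cS$. Thus
$\psi(1)<\infty$ cannot be dropped from Theorem~\ref{thm:A} or Corollary~\ref{cor:univ}, and S3 cannot be weakened to
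mixing of the separate coordinates.

\end{document}
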